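# MULTISCALE SIGN AGGREGATION WITH APPLICATIONS TO CONDITIONAL VALUE-AT-RISK

Claude

*Autonomous unpublished manuscript*

This paper determines how accurately the conditional violation probability of a Value-at-Risk forecast can be controlled when nothing is assumed about the returns. The error of a forecast is the cumulative absolute deviation of this probability from the nominal level $\alpha$. For every adapted process, we attain an expected error of at most twice that of the best of $M$ candidate forecasts, plus $\sqrt{2\alpha(1-\alpha)n\log M}$. Both constants are optimal. The main result is a local version of this oracle inequality, in which the best candidate changes at unknown times. If a $d$-dimensional quantile model holds on long intervals of homogeneity of lengths $N_j$, the bound is asymptotically $\sum_j\sqrt{\alpha(1-\alpha)\,dN_j\log N_j}$. In general it cannot be improved, even if the intervals are known. We apply the method to historical simulation under drift, to backtesting, and to distribution-free prediction with covariates.

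**1. Introduction.** This paper develops a local parametric theory of Value-at-Risk (VaR) which needs no model for the distribution of the returns. A forecast $q_t$ for the return $R_t$ is correct if, given all earlier information, the violation $R_t\le q_t$ has probability $\alpha$ [Christoffersen (1998), Engle and Manganelli (2004)]. We ask how closely this can be achieved for a series that may be nonstationary, dependent and heavy tailed.

Our starting point is Spokoiny (2009). There the volatility is approximated by a constant on an interval of homogeneity, which is selected by multiscale change point tests. The resulting oracle inequality concerns the volatility of conditionally Gaussian returns, and its modeling bias is a Kullback–Leibler divergence. The same paper finds that real innovations are not Gaussian, and its evidence on VaR is numerical.

The coverage problem has since been studied mostly under the name of conformal prediction. Exact conditional coverage is impossible without assumptions, except by trivial rules [Vovk (2012), Lei and Wasserman (2014), Barber et al. (2021)]. One line of work therefore weakens the target. It controls the frequency of violations over time [Gibbs and Candès (2021)] or over prescribed groups [Bastani et al. (2022), Gibbs, Cherian and Candès (2025)]. Errors of opposite signs cancel in such averages.

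A second line keeps the conditional target and restricts the data. Areces et al. (2025) obtain convergence when a linear quantile model is correct. Bao et al. (2026) prove an oracle inequality for i.i.d. data, provided the conditional coverage functions can be approximated within a known class. For independent data whose whole distribution drifts, windows are selected adaptively by Mazzetto and Upfal (2023), Han, Huang and Wang (2024) and Huang and Wang (2025). In that setting Liang, Ren and Chen (2026) find the minimax rates of the cumulative conditional coverage error up to logarithmic factors.

We keep the conditional target and impose no restriction on the data. Let $F_t$ be the conditional distribution function of $R_t$, and let $q_{t,1},\dots,q_{t,M}$ be any candidate forecasts. We construct one forecast $\hat q_t$ such that, for every process, every partition of $\{1,\dots,n\}$ into intervals $I_j$ of lengths $N_j$, and all indices $i_j$,
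$$
\mathbb E\sum_{t=1}^n|F_t(\hat q_t)-\alpha|\le\sum_j\Big\{2\,\mathbb E\sum_{t\in I_j}|F_t(q_{t,i_j})-\alpha|+(1+o(1))\sqrt{2\alpha(1-\alpha)N_j\log M}\Big\}. \tag{1.1}
$$
Here $o(1)$ depends only on $M$ and vanishes as $M\to\infty$. No density, moment or mixing condition is involved. An interval counts as homogeneous as soon as one candidate is nearly correct on it, however the rest of the distribution moves.

The factor 2 in (1.1) cannot be reduced. The constant in the second term cannot be reduced either, for any family of candidates with distinct values. Thus, to first order, nothing is paid for not knowing the intervals. The guarantees are cumulative in time, and we make no claim about a single prescribed date.

Several of our tools are known. Exponential weighting is standard [Cesa-Bianchi and Lugosi (2006)]. Choosing a forecast against which a bettor cannot gain is defensive forecasting [Vovk, Takemura and Shafer (2005)], and our rule resembles the probabilistic bisection of Horstein (1963) and Burnashev and Zigangirov (1974). The recursion over dyadic blocks is due to Pasteris et al. (2024), whose switching regret bounds are optimal up to a constant factor. We let local procedures run across block boundaries in order to keep the sharp constant. The factor 2 has a counterpart in density estimation [Bousquet, Kane and Moran (2019)].

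Section 2 defines the modeling bias and treats a single interval. Section 3 describes the multiscale procedure. Section 4 contains the oracle results and the lower bounds, and Section 5 gives the applications.

**2. Quantile modeling. Local parametric approach.** Let $R_1,\dots,R_n$ be real random variables adapted to a filtration $(\mathcal F_t)$. Fix $\alpha\in(0,1/2]$ and write
$$
v=\alpha(1-\alpha),\qquad F_t(x)=\mathbb P(R_t\le x\mid\mathcal F_{t-1}),\qquad G_t(x)=F_t(x)-\alpha .
$$
A *forecast* is a predictable process with values in $[-\infty,\infty]$. Its *risk* is
$$
\mathcal R(\hat q)=\mathbb E\sum_{t=1}^n|G_t(\hat q_t)| .
$$
We are given $M\ge2$ candidate forecasts $q_{t,i}$. A *procedure* computes $\hat q_t$ from the earlier returns and the candidates issued so far. It may use an independent random seed, which is then included in $\mathcal F_0$, so that randomization cannot hide an error. The filtration may also contain covariates or a latent volatility.

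We write $]a,b]$ for the time interval $\{a+1,\dots,b\}$, and $C$ for absolute constants.

2.1. *Modeling bias and signs.* The *modeling bias* of candidate $i$ on an interval $I$ is its own coverage error,
$$
\Delta_I(i)=\sum_{t\in I}|G_t(q_{t,i})| .
$$
There is only one observation from each $F_t$, so these absolute values are not directly estimable. We replace them by signs that can be observed.

Call $s\in[-1,1]^M$ a *sign vector* of $x$ at time $t$ if $s_i=1$ whenever $q_{t,i}<x$, and $s_i=-1$ whenever $q_{t,i}>x$. At ties $s_i$ is arbitrary.

LEMMA 2.1. *If $s$ is a sign vector of $x$ at time $t$, then for every $i$,*
$$
|G_t(x)|\le s_iG_t(x)+2|G_t(q_{t,i})| .
$$

PROOF. If $|G_t(x)|\le|G_t(q_{t,i})|$, use $s_iG_t(x)\ge-|G_t(x)|$. If $G_t(x)>|G_t(q_{t,i})|$, monotonicity gives $x>q_{t,i}$, so $s_i=1$. If $G_t(x)<-|G_t(q_{t,i})|$, then $s_i=-1$. In the last two cases $s_iG_t(x)=|G_t(x)|$. □

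Define the centered violation indicator
$$
g_t=\mathbf 1(R_t\le\hat q_t)-\alpha,\qquad\text{so that}\qquad \mathbb E(g_t\mid\mathcal F_{t-1})=G_t(\hat q_t). \tag{2.1}
$$
One may think of $s_i$ as a stake which earns $s_ig_t$. A candidate lying below our forecast bets that we are violated too often, and one lying above bets the opposite. By Lemma 2.1, it is enough to keep the earnings of every candidate small.

2.2. *Mixtures of stakes.* Suppose that for $t>a$ we have finitely many stakes $b_{t,l}\in[-1,1]$ and outcomes $g_t\in\{-\alpha,1-\alpha\}$. Fix a rate $\eta>0$ and weights $\rho_l>0$ with $\sum_l\rho_l\le1$. Let $w_{t,l}$ be the probabilities proportional to $\rho_l\exp(\eta\sum_{a<u<t}b_{u,l}g_u)$. The *mixture* of the stakes is
$$
b_t=\varphi_t(1-\alpha)-\varphi_t(-\alpha),\qquad \varphi_t(x)=\eta^{-1}\log\sum_lw_{t,l}\,e^{\eta xb_{t,l}} .
$$
It is continuous and nondecreasing in each $b_{t,l}$. Since $\varphi_t'(x)$ is a weighted mean of the $b_{t,l}$, the mixture lies between their minimum and maximum.

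LEMMA 2.2. *For every $l$ and $N$,*
$$
\sum_{t=a+1}^{a+N}(b_{t,l}-b_t)g_t\le\frac{\log(1/\rho_l)}{\eta}+\frac{\eta vN}2 .
$$

PROOF. For both possible values of $g_t$ we have $\varphi_t(g_t)=b_tg_t+c_t$, where
$$
c_t=\alpha\varphi_t(1-\alpha)+(1-\alpha)\varphi_t(-\alpha).
$$
The second derivative $\varphi_t''$ is $\eta$ times a variance of the stakes, so $\varphi_t(x)\le x\varphi_t'(0)+\eta x^2/2$. Hence $c_t\le\eta v/2$. By the definition of $w_{t,l}$, the sum of the $\varphi_t(g_t)$ telescopes:
$$
\sum_t\varphi_t(g_t)=\frac1\eta\log\frac{\sum_{l'}\rho_{l'}\exp(\eta\sum_tb_{t,l'}g_t)}{\sum_{l'}\rho_{l'}}\ge\sum_tb_{t,l}g_t-\frac{\log(1/\rho_l)}\eta .\qquad\square
$$

2.3. *Risk on a single interval.* Let $B$ be a continuous function on $[-1,1]^M$ with $B(\pm\mathbf 1)=\pm1$, and let $z\in[-1,1]$. Order the candidates at time $t$ increasingly. Starting from $s=-\mathbf 1$, raise the coordinates continuously from $-1$ to $1$, one at a time and in this order. Stop when $B(s)$ first equals $z$.

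Let $s_t$ be the vector reached, and let $\hat q_t$ be the candidate whose coordinate was being raised. Then $s_t$ is a sign vector of $\hat q_t$. We say that $(\hat q_t,s_t)$ *solves* $B=z$.

THEOREM 2.3. *Let $B_t(s_t)$ be the mixture of the stakes $s_{t,1},\dots,s_{t,M}$, with $a=0$, weights $1/M$ and rate $\eta=\sqrt{2\log M/(vn)}$. Let $(\hat q_t,s_t)$ solve $B_t=0$. Then, for every adapted process,*
$$
\mathcal R(\hat q)\le2\min_i\mathbb E\Delta_{]0,n]}(i)+\sqrt{2vn\log M}.
$$

PROOF. Lemma 2.2 gives $\sum_ts_{t,i}g_t\le\sqrt{2vn\log M}$ on every path. Since $s_t$ is predictable, (2.1) gives $\mathbb E\,s_{t,i}g_t=\mathbb E\,s_{t,i}G_t(\hat q_t)$. Apply Lemma 2.1. □

**3. Adaptive quantile forecasting.** We now allow the good candidate to change with time. Only the function $B_t$ has to be modified.

Put $K=\lceil\log_2n\rceil$. For each scale $m=0,\dots,K$, fix positive weights $\pi_m(i)$ satisfying the following condition.

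(W) $\sum_i\pi_m(i)\le1$ for all $m$, and $\pi_{m-1}(i)\ge\pi_m(i)/2$ for $m\ge1$.

The *complexity* of candidate $i$ at scale $m$ is $H_m(i)=\log(1/\pi_m(i))$. Set $\bar h=1+\lfloor2\max_{m,i}H_m(i)^{1/2}\rfloor$.

3.1. *Local stakes.* For integers $0\le m\le K$ and $1\le h\le\bar h$, define the spacing
$$
\ell(m,h)=\max\{1,\;2^m4^{-\lceil\log_2h\rceil}\}.
$$
Let $a\ge0$ be a multiple of $\ell(m,h)$. The *local stake* $(m,h,a)$ is the mixture of $s_{t,1},\dots,s_{t,M}$ which runs on $]a,a+2^m]$, with weights $\pi_m$ and rate $h/\sqrt{v2^m}$.

3.2. *The multiscale procedure.* A *block* of level $k\le K$ is an interval $J=\,]l2^k,(l+1)2^k]\subseteq\,]0,2^K]$ with integer $l$. Its stake $b^J_t$, $t\in J$, is defined recursively in $k$. It is the mixture, run on $J$ with rate $1/\sqrt{v2^k}$, of the following stakes:

- the stake of the half of $J$ that contains $t$, with weight $1/2$ (if $k\ge1$);
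- every local stake $(m,h,a)$ with $J\subseteq\,]a,a+2^m]$, with weight $2^{k-m-5}h^{-4}$.

For given $m\ge k$ and $h$, at most $2^m/\ell(m,h)\le4h^2$ values of $a$ occur. The total weight is therefore at most $1/2+\frac14\sum_hh^{-2}<1$.

Let $B_t(s_t)$ be the stake of the largest block $]0,2^K]$. Given the past, $B_t$ is a continuous nondecreasing function of $s_t$, and $B_t(\pm\mathbf 1)=\pm1$. The *multiscale sign aggregation* (MSA) forecast is obtained by letting $(\hat q_t,s_t)$ solve $B_t=0$. One evaluation of $B_t$ takes $O((K+1)\bar h^3(M+K))$ operations, and the equation can be solved by bisection.

3.3. *Choice of the candidates and weights.* For a finite list of forecasts one can take $\pi_m(i)=1/M$. We also use the two families below. Each has total weight at most $1/2$ and satisfies (W), so they can be used together.

3.3.1. *Parametric models.* Let $q_t(\theta)$, $\theta\in[0,1]^d$, be a family of forecasts. For each $r=0,\dots,K$, divide $[0,1]^d$ into $2^{dr}$ equal cubes. Use their centers as candidates, each with weight
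$$
\frac{2^{-dr}}{2(r+1)(r+2)}
$$
at every scale.

3.3.2. *Historical simulation.* For $k=0,\dots,K$, let $\tilde q_{t,k}$ be the order statistic of rank $\lfloor\alpha2^k\rfloor$ among $R_{t-2^k},\dots,R_{t-1}$. Set $\tilde q_{t,k}=-\infty$ if this rank is zero or $t\le2^k$. The weights are $\pi_m(k)=2^{-|k-m|}/6$.

**4. Theoretical properties.** We first bound the earnings of a switching candidate on every data sequence. The oracle results follow from this bound and Lemma 2.1. We then show that their constants are optimal.

4.1. *Behavior on individual sequences.* Consider a partition of $]0,n]$ into intervals $I_j$ of lengths $N_j$, with a candidate $i_j$ attached to each. Write $H_j=H_{m_j}(i_j)$, where $m_j=\lceil\log_2N_j\rceil$.

THEOREM 4.1. *Assume* (W). *There is an absolute constant $C_0$ such that, for all sequences $s_t\in[-1,1]^M$ and $g_t\in\{-\alpha,1-\alpha\}$, all partitions and all $i_j$,*
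$$
\sum_j\sum_{t\in I_j}s_{t,i_j}g_t-\sum_{t=1}^nB_t(s_t)g_t\le\sum_j\mathfrak r(N_j,H_j),
$$
*where*
$$
\mathfrak r(N,H)=\sqrt{vN}\,\big\{\sqrt{2H}+C_0\log(2+H)\big\}.
$$

PROOF. We cover each interval by local stakes, and then bound the cost of selecting these stakes through the blocks. We call the left side in Lemma 2.2 the regret of a mixture.

*Step 1: covering one interval.* Fix an interval $I=\,]a_0,a_0+N]$ of the partition, with candidate $i$, scale $m$ and complexity $H$. Put
$$
h_0=\sqrt{2H2^m/N},\qquad h=\lfloor h_0\rfloor+1 .
$$
Since $N\le2^m<2N$, we have $\sqrt{2H}<h\le1+2\sqrt H$ and $h\le\bar h$.

Let $a$ be the first multiple of $\ell(m,h)$ with $a\ge a_0$. Split $I$ into $I'=I\cap\,]a_0,a]$ and $I''=I\setminus I'$. Then $|I'|\le\ell(m,h)-1\le2^m/h^2$.

Decompose each of $I'$ and $I''$ into maximal blocks, which we call *leaves*. Each decomposition has at most two blocks of each level. Writing $k$ for the level of a leaf $J$ and summing geometric series, we get
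$$
\sum_{J\subseteq I}(1+m-k)2^{k/2}\le C\sqrt N,\qquad\sum_{J\subseteq I'}h\,2^{k/2}\le C\sqrt N. \tag{4.1}
$$

Assign the local stake $(m,h,a)$ to all leaves in $I''$. By Lemma 2.2 and $h_0<h\le h_0+1$, its regret to $s_{t,i}$ on $I''$ is at most
$$
\frac{H\sqrt{v2^m}}h+\frac{hN}2\sqrt{\frac v{2^m}}\le\sqrt{2vNH}+\tfrac12\sqrt{vN}.
$$

To a leaf $J=\,]a',a'+2^k]$ in $I'$, assign the local stake $(k,h,a')$. It exists because $\ell(k,h)$ divides $2^k$. By (W), $H_k(i)\le H+m-k\le h^2/2+m-k$. The regret of this stake to $s_{t,i}$ on $J$ is thus at most $\sqrt{v2^k}\,(h+m-k)$.

Let $b^*_t$ denote the stake assigned at time $t$. By (4.1),
$$
\sum_{t\in I}(s_{t,i}-b_t^*)g_t\le\sqrt{2vNH}+C\sqrt{vN}. \tag{4.2}
$$

*Step 2: from local stakes to leaves.* For any block $J$ put $Y(J)=\sum_{t\in J,\,t\le n}b^J_tg_t$. On a leaf $J\subseteq I$ of level $k$, the stake $b^*_t$ enters the mixture $b^J_t$ with weight at least $2^{k-m-5}h^{-4}$. Lemma 2.2 gives
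$$
\sum_{t\in J}b_t^*g_t-Y(J)\le\sqrt{v2^k}\,(m-k+4+4\log h).
$$
Summing with the help of (4.1),
$$
\sum_{t\in I}b_t^*g_t-\sum_{\text{leaves }J\subseteq I}Y(J)\le C\sqrt{vN}\log(2+H). \tag{4.3}
$$

*Step 3: from leaves to the largest block.* The leaves of all the intervals partition $]0,n]$. Call a block *internal* if it strictly contains a leaf. Each of the halves $J',J''$ of an internal block $J$ is internal, a leaf, or disjoint from $]0,n]$. By Lemma 2.2,
$$
Y(J')+Y(J'')-Y(J)\le2\sqrt{v|J|}.
$$
Adding these inequalities yields
$$
\sum_{\text{leaves}}Y(J)-\sum_{t=1}^nB_t(s_t)g_t\le2\sum_{\text{internal}}\sqrt{v|J|}. \tag{4.4}
$$

For an internal block $J\subseteq\,]0,n]$, write $\sqrt{|J|}$ as the sum of $|J_0|/\sqrt{|J|}$ over its leaves $J_0$. In total a leaf $J_0$ is charged at most $\sqrt{|J_0|}\sum_{r\ge1}2^{-r/2}$. The remaining internal blocks contain $n$, so there is at most one on each level, and the square roots of their lengths sum to at most $C\sqrt n$.

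By (4.1) and $\sqrt n\le\sum_j\sqrt{N_j}$, the right side of (4.4) is at most $C\sum_j\sqrt{vN_j}$. Adding (4.2) and (4.3) over the intervals completes the proof. □

4.2. *Oracle results.* The intervals and the candidates may now be random. We call $(I_j,i_j)$ *predictable* if the index $i(t)$ in force at time $t$ is $\mathcal F_{t-1}$-measurable. This covers switching regime models, in which $I_j=\,]\nu_{j-1},\nu_j]$ for stopping times $\nu_j$, and $i_j$ is $\mathcal F_{\nu_{j-1}}$-measurable.

THEOREM 4.2 (Oracle inequality). *Assume* (W). *For every adapted process and every predictable $(I_j,i_j)$, the MSA forecast satisfies*
$$
\mathcal R(\hat q)\le\mathbb E\sum_j\big\{2\Delta_{I_j}(i_j)+\mathfrak r(N_j,H_j)\big\}.
$$
*Moreover, for every $\mathfrak z>0$, with probability at least $1-e^{-\mathfrak z}$,*
$$
\sum_{t=1}^n|G_t(\hat q_t)|\le\sum_j\big\{2\Delta_{I_j}(i_j)+\mathfrak r(N_j,H_j)\big\}+\sqrt{n\mathfrak z/2}.
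$$

PROOF. Since $B_t(s_t)=0$, Lemma 2.1 and Theorem 4.1 give
$$
\sum_t|G_t(\hat q_t)|\le\sum_j\big\{2\Delta_{I_j}(i_j)+\mathfrak r(N_j,H_j)\big\}+\sum_ts_{t,i(t)}\{G_t(\hat q_t)-g_t\}.
$$
By (2.1), the terms of the last sum are martingale differences, each with conditional range at most one. Take expectations, or apply the Azuma–Hoeffding inequality. □

Equal weights give (1.1). For a parametric model, put $\Delta_I(\theta)=\sum_{t\in I}|G_t(q_t(\theta))|$. To pass to a grid we use one condition.

(L) Almost surely, $|F_t(q_t(\theta))-F_t(q_t(\theta'))|\le L\|\theta-\theta'\|_\infty$ for all $t,\theta,\theta'$.

Only an upper bound on the densities is needed for (L). It holds for linear quantile models with bounded regressors and bounded conditional densities. For another example, let $R_t=\sigma_t\varepsilon_t$, where $\sigma_t>0$ is any predictable process and $\varepsilon_t$ is independent of $\mathcal F_{t-1}$ with density $f$. Then the model $q_t(\theta)=-\exp(\theta^\top x_t)$ with bounded predictable $x_t$ satisfies (L) whenever $\sup_x|x|f(x)<\infty$. The procedure does not use $L$.

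THEOREM 4.3. *Assume* (L), *and let the candidates include those of Section 3.3.1. Let $I_j=\,]\nu_{j-1},\nu_j]$ be any nonrandom partition, and let $\theta_j$ be $\mathcal F_{\nu_{j-1}}$-measurable. Then*
$$
\mathcal R(\hat q)\le\mathbb E\sum_j\Big\{2\Delta_{I_j}(\theta_j)+\sqrt{v\,dN_j\log N_j}+\big(L+C_d\sqrt v\log\log(3N_j)\big)\sqrt{N_j}\Big\},
$$
*where $C_d$ depends only on $d$. If the $\nu_j$ are stopping times, the same holds with $n$ in place of $N_j$ inside the logarithms.*

PROOF. On $I_j$ take $r=\lceil\frac12\log_2N_j\rceil$ and the center nearest to $\theta_j$. Its distance from $\theta_j$ is at most $1/(2\sqrt{N_j})$, so its bias exceeds $\Delta_{I_j}(\theta_j)$ by at most $L\sqrt{N_j}/2$. Its complexity satisfies
$$
2H_j\le d\log N_j+C\{d+\log\log(3N_j)\}.
$$
Apply Theorem 4.2. For stopping times use $r=\lceil\frac12\log_2n\rceil$, which keeps the choice predictable. □

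REMARK 4.1. Gradual changes are covered too. Suppose $F_t(q_t(\theta_t))=\alpha$ for a predictable process with $\mathbb E\sum_t\|\theta_t-\theta_{t-1}\|_\infty\le V$. Start a new interval whenever $\theta_t$ is more than $\delta$ away from its value at the start of the current one. The total bias is at most $L\delta n$, and $\mathbb E\sum_j\sqrt{N_j}\le\sqrt{n(1+V/\delta)}$. Optimizing $\delta$ gives
$$
\mathcal R(\hat q)=O\big(\sqrt{n\log n}+n^{2/3}(V\log n)^{1/3}\big).
$$
Only the drift of the quantile parameter enters this bound.

4.3. *Optimality of the constants.* The first lower bound shows that the remainder in Theorem 2.3 is exact, even when one candidate is correct at all times.

THEOREM 4.4. *Let the candidates be any measurable functions of the past returns whose values at each time are finite and pairwise distinct. Let $M\to\infty$ and $\log M=o(\alpha n)$. There are laws $\mathbb P_1,\dots,\mathbb P_M$ of the returns such that $\Delta_{]0,n]}(i)=0$ under $\mathbb P_i$, and the corresponding risks of every procedure satisfy*
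$$
\frac1M\sum_{i=1}^M\mathcal R_i(\hat q)\ge(1-o(1))\sqrt{2vn\log M}.
$$

PROOF. Fix $\lambda\in(0,1)$ and put $\varepsilon^2=2(1-\lambda)vn^{-1}\log M$, so that $\varepsilon=o(\alpha)$. We define the laws recursively in $t$. Give $i$ the uniform prior. Let $w_{t,i}>0$ be its posterior given $R_1,\dots,R_{t-1}$, and put $w_t^*=\max_iw_{t,i}$.

Choose a gap between two consecutive candidates such that the posterior mass on each side is at least $(1-w_t^*)/2$. Consider three cells: the unit interval just below the smallest candidate, this gap, and the unit interval just above the largest candidate. Under $\mathbb P_i$, let $R_t$ have a constant conditional density on each cell, with masses
$$
(\alpha,\;2\varepsilon,\;1-\alpha-2\varepsilon)\qquad\text{or}\qquad(\alpha-2\varepsilon,\;2\varepsilon,\;1-\alpha), \tag{4.5}
$$
according as $q_{t,i}$ lies below or above the gap. In both cases $F_t(q_{t,i})=\alpha$.

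Let $G'$ and $G''$ be the two versions of $G_t$. Below all candidates $G''\le-2\varepsilon$, above them $G'\ge2\varepsilon$, and in between $G'-G''=2\varepsilon$. Hence
$$
|G'(x)|+|G''(x)|\ge2\varepsilon\qquad\text{for all }x. \tag{4.6}
$$
The average risk is therefore at least $\varepsilon\sum_t(1-\bar{\mathbb E}w_t^*)$, where $\bar{\mathbb E}$ refers to $M^{-1}\sum_i\mathbb P_i$.

It remains to show that $\bar{\mathbb E}w_t^*\to0$ uniformly in $t\le n$. Let $\mathbb Q$ use the same cells with masses $(\alpha-\varepsilon,2\varepsilon,1-\alpha-\varepsilon)$. Let $Z_{t,i}$ be the likelihood ratio of $\mathbb P_i$ to $\mathbb Q$ for the first $t-1$ returns. Each of its factors has the form $1+\xi$ with $|\xi|\le\varepsilon/(\alpha-\varepsilon)=o(1)$. Under $\mathbb Q$, the variable $\xi$ has conditional mean zero and conditional variance $(1+o(1))\varepsilon^2/v$. Taylor's formula gives
$$
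\mathbb E_{\mathbb Q}Z_{t,i}^{1+\lambda}\le\exp\Big\{(1+o(1))\lambda(1+\lambda)\frac{n\varepsilon^2}{2v}\Big\}=M^{\lambda-\lambda^3+o(1)}.
$$
Since $\bar{\mathbb E}w_t^*=M^{-1}\mathbb E_{\mathbb Q}\max_iZ_{t,i}$, Jensen's inequality yields
$$
(\bar{\mathbb E}w_t^*)^{1+\lambda}\le M^{-1-\lambda}\sum_i\mathbb E_{\mathbb Q}Z_{t,i}^{1+\lambda}\le M^{-\lambda^3+o(1)}\to0 .
$$
The average risk is thus at least $(1-o(1))n\varepsilon$. Finally let $\lambda\to0$ slowly enough. □

This gives the exact minimax risk under local homogeneity. Consider the linear model $q_t(\theta)=\theta^\top x_t$, $\theta\in[0,1]^d$, in which $x_t$ runs cyclically through the coordinate vectors. For $d=1$ it is the local constant model. Given a partition, let $\mathcal P$ consist of all processes with conditional densities bounded by one such that $\Delta_{I_j}(\theta_j)=0$ for all $j$ and some nonrandom $\theta_j$.

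COROLLARY 4.5. *For fixed $\alpha$ and $d$, as $\min_jN_j\to\infty$,*
$$
\inf_{\hat q}\sup_{\mathcal P}\mathcal R(\hat q)=(1+o(1))\sum_j\sqrt{v\,dN_j\log N_j}.
$$
*The infimum is over procedures that may know the partition. It is attained asymptotically by the MSA forecast, which does not know it.*

PROOF. The upper bound is Theorem 4.3 with $L=1$.

For the lower bound, split each $I_j$ into its $d$ residue classes, of sizes $N\sim N_j/d$. On each class run an independent copy of the preceding construction, with $M=\lfloor\sqrt N/\log N\rfloor$ constant candidates equally spaced in $[0,1]$. The gaps are longer than $2\varepsilon$, so all densities are at most one. For each copy the other copies act as a random seed. Since $2\log M\sim\log N_j$, each copy contributes at least $(1-o(1))\sqrt{v(N_j/d)\log N_j}$ to the average risk. □

The second lower bound concerns the modeling bias.

THEOREM 4.6. *Take the constant candidates $q_{t,0}=0$ and $q_{t,1}=1$. Let $\rho\in(0,1)$ and $\delta=\rho\alpha/2$. For every $n$ and every procedure, there are independent returns with densities bounded by one such that*
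$$
\min_i\Delta_{]0,n]}(i)\le\delta n,\qquad\mathcal R(\hat q)\ge2(1-\rho)\delta n .
$$
*Hence no oracle inequality holds with a leading constant below 2 and a remainder $o(n)$.*

PROOF. Let $\bar F$ have a constant density on each of the five unit intervals from $-2$ to $3$, with masses
$$
\alpha-2\delta,\quad\delta,\quad2\delta,\quad\delta,\quad1-\alpha-2\delta .
$$
Let $\Lambda_0$ and $\Lambda_1$ be the distribution functions of two signed measures. Both have density $2\delta$ on $(0,1)$. In addition, $\Lambda_0$ has density $-2\delta$ on $(2,3)$, and $\Lambda_1$ has density $-2\delta$ on $(-2,-1)$.

Let $\zeta_t$ be i.i.d., equal to $-1$ with probability $1-\rho$ and to $1/\rho-1$ otherwise, so that $\mathbb E\zeta_t=0$. Given $i\in\{0,1\}$ and $(\zeta_t)$, let the returns be independent with $F_t=\bar F+\zeta_t\Lambda_i$. These are distribution functions with densities in $[0,1]$. Since $\Lambda_i(i)=0$, candidate $i$ has bias exactly $\delta n$.

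Fix $x$ and put $y=\bar F(x)-\alpha$. We claim that
$$
\mathbb E|y+\zeta_t\Lambda_0(x)|+\mathbb E|y+\zeta_t\Lambda_1(x)|\ge4(1-\rho)\delta. \tag{4.7}
$$
If $x\notin[-1,2]$, then $|y|\ge2\delta$ and Jensen's inequality applies. If $x\in[-1,2]$, use $|z|\ge\pm z\{1-2\cdot\mathbf 1(\zeta_t=-1)\}$. The two expectations are at least
$$
y-2(1-\rho)\{y-\Lambda_0(x)\}\qquad\text{and}\qquad-y+2(1-\rho)\{y-\Lambda_1(x)\}.
$$
Here $\Lambda_0(x)-\Lambda_1(x)=2\delta$, which proves (4.7).

After averaging over $(\zeta_t)$, the returns are i.i.d. with law $\bar F$ for both values of $i$. Thus $\hat q_t$ has the same law in both cases, and it is independent of $\zeta_t$. By (4.7), the risk averaged over $i$ and $(\zeta_t)$ is at least $2(1-\rho)\delta n$. Some fixed $i$ and $(\zeta_t)$ give at least this value. □

**5. Applications.** We now apply the theory to three settings considered in the earlier literature.

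5.1. *Historical simulation under drift.* When the whole conditional distribution is locally stable, the logarithm in Corollary 4.5 disappears. Define the ideal balance of bias and stochastic error at time $t$ by
$$
\mathfrak e_t=\min_{1\le N\le t}\Big\{\max_{t-N<u\le t}\|F_u-F_t\|_\infty+\sqrt{\alpha/N}\Big\}.
$$
The minimizing window is random and may change at every step. Let $S$ be the expected number of times $t$ with $F_{t+1}\ne F_t$, and let $V=\mathbb E\sum_{t<n}\|F_{t+1}-F_t\|_\infty$.

THEOREM 5.1. *Let every $F_t$ be continuous, and let the candidates include those of Section 3.3.2. Then the MSA forecast satisfies $\mathcal R(\hat q)\le C\,\mathbb E\sum_t\mathfrak e_t$ and*
$$
\mathcal R(\hat q)\le C\min\Big\{\sqrt{\alpha(S+1)n},\ \sqrt{\alpha n}+(\alpha V)^{1/3}n^{2/3}\Big\}. \tag{5.1}
$$

PROOF. Write $\operatorname{osc}I=\max_{u,u'\in I}\|F_u-F_{u'}\|_\infty$. Put $\nu_0=0$, and let $\nu_j$ be the first $t>\nu_{j-1}$ for which $t=n$ or
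$$
\operatorname{osc}\,]\nu_{j-1},t+1]>\sqrt{\alpha/(t+1-\nu_{j-1})}.
$$
These are stopping times, because $F_{t+1}$ is $\mathcal F_t$-measurable. For $t\in I_j=\,]\nu_{j-1},\nu_j]$, the age $A_t=t-\nu_{j-1}$ is predictable, and $\operatorname{osc}\,]\nu_{j-1},t]\le\sqrt{\alpha/A_t}$. We first show that
$$
\mathcal R(\hat q)\le C\,\mathbb E\sum_j\sqrt{\alpha N_j}. \tag{5.2}
$$

Subdivide each $I_j$. Use $\tilde q_{t,0}=-\infty$ while $A_t\le2$, and use $\tilde q_{t,k-1}$ while $2^k<A_t\le2^{k+1}$, $k\ge1$. The first piece contributes at most $C\sqrt\alpha$ to the bound of Theorem 4.2. The piece with index $k$ has a scale $m\le k$ and complexity at most $C(1+k-m)$, so its remainder is at most $C\sqrt{\alpha2^k}$. It is nonempty only if $2^k<N_j$. Hence the remainders within $I_j$ sum to at most $C\sqrt{\alpha N_j}$.

To bound the bias, note that $U_t=F_t(R_t)$ is uniform and independent of $\mathcal F_{t-1}$. Fix $k\ge1$ and $t>2^k$, and put $N=2^{k-1}$ and $u=t-N$. Let $U^*$ be the order statistic of rank $\lfloor\alpha N\rfloor$ among $U_u,\dots,U_{t-1}$, with $U^*=0$ for rank zero. The mean and variance of the beta distribution give $\mathbb E|U^*-\alpha|\le3\sqrt{\alpha/N}$.

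On the event $2^k<A_t\le2^{k+1}$, the bound on the oscillation implies
$$
|G_t(\tilde q_{t,k-1})|\le|U^*-\alpha|+\sqrt{\alpha/2^k}.
$$
This event is contained in $\{2^{k-1}<A_u\le2^{k+1}\}$, which belongs to $\mathcal F_{u-1}$ and so is independent of $U^*$. The expected bias of all pieces with $k\ge1$ is therefore at most
$$
C\sum_{k\ge1}\sum_u\sqrt{\alpha/2^k}\;\mathbb P(2^{k-1}<A_u\le2^{k+1})\le C\,\mathbb E\sum_u\sqrt{\alpha/A_u}\le C\,\mathbb E\sum_j\sqrt{\alpha N_j}.
$$
This proves (5.2).

Next let $t\in I_j$ and put $N_0=0$. A window ending at $t$ either has length at most $N_{j-1}+N_j$, or contains $]\nu_{j-2},\nu_{j-1}+1]$. The oscillation of the latter interval exceeds $\sqrt{\alpha/(N_{j-1}+1)}$. It follows that $\mathfrak e_t\ge\frac12\sqrt{\alpha/(N_{j-1}+N_j)}$. Moreover,
$$
\frac{N_j}{\sqrt{N_{j-1}+N_j}}\ge\sqrt{N_{j-1}+N_j}-\sqrt{N_{j-1}}\ge\frac{\sqrt{N_{j-1}}+\sqrt{N_j}}{\sqrt2}-\sqrt{N_{j-1}}.
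$$
Summing over $j$ gives $\sum_t\mathfrak e_t\ge\frac12(\sqrt2-1)\sum_j\sqrt{\alpha N_j}$, and the first assertion follows.

Finally, for every interval except the last,
$$
V_j:=\sum_{t\in I_j}\|F_{t+1}-F_t\|_\infty>\sqrt{\alpha/(2N_j)}.
$$
Hence the expected number of intervals is at most $S+1$, and $\sqrt{\alpha N_j}\le C(\alpha V_j)^{1/3}N_j^{2/3}$ for these intervals. Hölder's inequality in (5.2) yields (5.1). □

REMARK 5.1. The two bounds in (5.1) correspond to the change point and drift settings of Liang, Ren and Chen (2026). They contain no logarithmic factor and do not require independence. In the model $R_t=\sigma_t\varepsilon_t$ above,
$$
\|F_u-F_t\|_\infty\le\sup_x|x|f(x)\cdot|\log(\sigma_u/\sigma_t)| .
$$
The theorem therefore bounds the VaR error for an arbitrary predictable volatility and an unknown innovation density.

5.2. *Backtesting.* A regulator observes the excess number of violations $D_t=\sum_{u\le t}g_u$. Gui, Barber and Ma (2026) found the order of the price of bounding $D_t$ on every sequence, with the risk measured on i.i.d. data. They asked how to retain adaptive conditional coverage under drift subject to such a bound.

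Fix tolerances $0<\kappa_1\le\dots\le\kappa_n$ and put $z_t=(D_{t-1}+\frac12-\alpha)/\kappa_t$. Modify the MSA forecast as follows. If $|z_t|\le1$, solve $B_t=-z_t$. If $z_t>1$, take $\hat q_t=-\infty$ and $s_t=-\mathbf 1$. If $z_t<-1$, take $\hat q_t=\infty$ and $s_t=\mathbf 1$.

THEOREM 5.2. *The modified forecast satisfies $|D_t|\le\kappa_t+\frac12$ for all $t$ on every data sequence. Theorems 4.2, 4.3 and 5.1 hold for it with the additional term $\sum_tv/(2\kappa_t)$.*

*Conversely, if a forecast satisfies $|D_t|\le\kappa+\frac12$ for all $t$, then under every process*
$$
\mathcal R(\hat q)\ge\frac{vn-(\kappa+1/2)^2}{2\kappa+2}.
$$

PROOF. If $|z_t|\le1$, then $D_t=\kappa_tz_t\pm\frac12$. If $z_t>1$, then $\kappa_t-\frac12<D_t<D_{t-1}$, and the case $z_t<-1$ is symmetric. The first claim follows by induction.

Since $g_t^2=v+(1-2\alpha)g_t$,
$$
D_t^2-D_{t-1}^2=v+2\big(D_{t-1}+\tfrac12-\alpha\big)g_t. \tag{5.3}
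$$
In all three cases $\{B_t(s_t)+z_t\}g_t\le0$. By (5.3) and summation by parts,
$$
\sum_tB_t(s_t)g_t\le\sum_t\frac{v-(D_t^2-D_{t-1}^2)}{2\kappa_t}\le\sum_t\frac v{2\kappa_t}.
$$
Use this in place of $B_t(s_t)=0$ in the proof of Theorem 4.2.

For the converse, sum (5.3) and take expectations. By (2.1), $(\kappa+\frac12)^2\ge vn-2(\kappa+1)\mathcal R(\hat q)$. □

For a constant tolerance with $1\ll\kappa\ll\sqrt{vn}$, the price $vn/(2\kappa)$ is thus exact. Each infinite forecast has error at least $\alpha$, so the expected number of them is at most $\mathcal R(\hat q)/\alpha$.

5.3. *Distribution-free prediction with covariates.* Let $(X_t,R_t)$, $t\le2n$, be i.i.d. copies of $(X,R)$, where $R$ may be any conformity score. For a real function $q$ define
$$
\operatorname{err}(q)=\mathbb E\,\big|\mathbb P(R\le q(X)\mid X)-\alpha\big| .
$$
Let $\mathcal Q$ be a class of such functions, taken countable to avoid questions of measurability. Its pseudo-dimension $d$ is the VC dimension of the subgraphs $\{(x,r):r\le q(x)\}$. The last result identifies the classes relative to which conditional coverage can be learned without assumptions.

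THEOREM 5.3. *Let $1\le d\le n$ and $H=d\log(2en/d)$. There is a randomized estimator $\hat q$ such that, for every law of $(X,R)$,*
$$
\mathbb E\operatorname{err}(\hat q)\le2\inf_{q\in\mathcal Q}\operatorname{err}(q)+\sqrt{2vH/n}+CH/n .
$$
*If $d=\infty$, then for every $n$ and every estimator there is a law with $\inf_{\mathcal Q}\operatorname{err}(q)=0$ and $\mathbb E\operatorname{err}(\hat q)\ge\alpha/4$.*

PROOF. Select one function of $\mathcal Q$ for each pattern of the indicators $\mathbf 1(R_t\le q(X_t))$, $t\le n$. By Sauer's lemma at most $e^H$ functions are selected.

Fix $q\in\mathcal Q$, and let $q'$ be the selected function with the same pattern. The symmetric difference of their subgraphs contains none of the first $n$ points, and its probability is at least $|\operatorname{err}(q)-\operatorname{err}(q')|$. Symmetric differences with a fixed subgraph form a class of VC dimension $d$. For such a class and $x\ge8/n$, the chance that some member of probability above $x$ misses $n$ independent points is at most $2e^H2^{-xn/2}$ [Blumer et al. (1989)]. Integration gives $\mathbb E\operatorname{err}(q')\le\operatorname{err}(q)+CH/n$.

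Now condition on the first half of the sample and apply Theorem 2.3 to the second half. Use the selected functions as candidates, and include $X_t$ in $\mathcal F_{t-1}$. The forecasts have the form $\hat f_t(X_t)$, where $\hat f_t$ depends only on earlier pairs. Let $\hat q=\hat f_\tau$ with $\tau$ uniform on $]n,2n]$. This proves the upper bound.

If $d=\infty$, take $4n$ shattered points $(x_l,r_l)$ and $2^{4n}$ functions that shatter them. The $x_l$ are distinct. At each $x_l$, a gap separates the function values below $r_l$ from the others. Draw one function $q$ uniformly, and let $X$ be uniform on the $x_l$. Given $X=x_l$, use the law in (4.5) with $\varepsilon=\alpha/2$ that corresponds to the side of $q(x_l)$. Then $\operatorname{err}(q)=0$.

With probability at least $1/2$, a new $X$ does not occur in the sample. The two laws at $X$ are then equally likely given the data, and by (4.6) the expected error there is at least $\alpha/2$. □
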